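# A short proof of the Boker–Lehtinen theorem on history determinism in quantitative automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boker and Lehtinen described how good-for-gameness, history determinism, determinisability by pruning and their threshold variants are related for quantitative automata. We give a shorter and more elementary proof. It avoids Borel determinacy, obtains all the pruning results from one induction, and obtains all the separations from three small automata. One clause of the original statement confuses two meanings of "winning" and is false when read literally. We prove its intended form, and prove its literal form for every class of automata that the clause names.

## 1. Previous work and what is new

Good-for-games automata are due to Henzinger and Piterman [HP06], and history determinism to Colcombet [Col09]. The two notions coincide for ω-regular automata [BL19]. For Büchi and co-Büchi automata they are strictly weaker than determinisability by pruning [BKKS13]. Pruning results were known for sum automata with finite-memory strategies [AKL10] and for discounted-sum automata [HPR16].

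The full quantitative picture is Theorem 4 and Figure 2 of Boker and Lehtinen [BL]. Later work builds on their arguments [BL23, BHLST24], and I know of no other proof of the whole theorem. The simplifications here are as follows.

| Step | In [BL] | Here |
|---|---|---|
| Determinacy of letter games | Four arguments that threshold languages are Borel, then Martin's theorem (Prop. 8, Thm. 9) | The objective is ω-regular or is an open set intersected with a closed set |
| When history determinism allows pruning | Four proofs (Lemmas 16, 22, Thms. 19, 24), with Inf and Sup outside the general criterion | One induction |
| When it does not | Büchi and co-Büchi examples from [BKKS13], and a further automaton for limit averages | One six-state automaton |
| Thresholds versus exact values | Two automata, with variations left to the reader | One construction, with three states for all standard value functions |

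The proofs also give slightly more. Discounted sum can be replaced by any continuous value function in the main equivalence, and the pruning result covers Inf on infinite words.

Several ideas are inherited. Lemma 1 is the classical composition argument [HP06, BKKS13, BL19, BL]. Choosing an extremal history in Lemma 3 generalises the treatment of Sup in [BL]. Examples A and C adapt Figures 3 and 5 of [BL]. Guessing before entering a deterministic component, as in Example B, comes from [BKKS13].

We use only the following classical results.

- **Open determinacy** [GS53]. A turn-based game in which one player's winning set is open is determined.
- **Regularity** [MH84]. Alternating Büchi automata recognise ω-regular languages. These languages are closed under Boolean operations.
- **Regular determinacy** [BüL69]. Games on finite graphs with ω-regular winning sets are determined.

## 2. Definitions and statement

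### Automata and games

Words are either all finite and nonempty or all infinite. A *weight sequence* has rational entries, of which only finitely many are distinct. A *value function* Val maps weight sequences to reals. The nine *standard* value functions are:

- Sum and Avg, on finite sequences;
- Inf, Sup and DSum (the sum Σλⁱxᵢ, where 0 < λ < 1), on finite or infinite sequences;
- the four *limit functions* LimInf, LimSup, LimInfAvg and LimSupAvg, on infinite sequences. The last two are the lower and upper limits of the prefix averages.

An *automaton* A has a finite alphabet, finitely many states and an initial state ι. For each state q and letter a it has a positive Boolean formula δ(q,a) over pairs (weight, state). On a word w, Eve resolves the disjunctions and Adam the conjunctions. They produce a run ρ, whose weights have value Val(ρ). Eve maximises this payoff and Adam minimises it.

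A game has *value* v if v is both the supremum of the lower bounds Eve can guarantee and the infimum of the upper bounds Adam can guarantee. As in [BL], we assume that the game on each word w has a value, written f(w).

The automaton is *nondeterministic* if it has no conjunctions. A *pruning* replaces each formula by one of its atoms.

An *arena* G is a possibly infinite game graph with edges labelled by letters or ε. Each play spells a word w and has payoff f(w). In the product G×A, the players move in G and resolve δ(q,a) whenever a letter a is produced. The payoff is Val of the resulting run.

A threshold t gives the players their *sides*, T_Eve = [t,∞) and T_Adam = (−∞,t). A player *forces* a set if some strategy of that player keeps every payoff in the set. All the positive results below also hold, with the same proofs, for the strict sides (t,∞) and (−∞,t].

In the *letter game* of a player P, the opponent chooses letters one at a time, and after each letter the players resolve the current formula. This produces a word w and a run ρ. On finite words, P must meet the winning condition after every round.

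### The properties

- **HD** (history deterministic). Eve can ensure Val(ρ) ≥ f(w) in her letter game, and Adam can ensure Val(ρ) ≤ f(w) in his.
- **THD** (threshold HD). For every t, each player P wins P's *threshold letter game*, whose condition is f(w) ∈ T_P ⇒ Val(ρ) ∈ T_P. (This corrects an evident misprint in Adam's condition in [BL, Def. 2].)
- **DBP** (determinisable by pruning). Some pruning computes f.
- **TDBP** (threshold DBP). For every t, some pruning puts every word on the same side of t as f does.
- **GFG** (good for games). Whenever G has a value, G×A has the same value.

"Good for threshold games" is used in two senses in [BL]. Its definition and its Lemma 5 compare values, whereas the proof of its Lemma 7 compares winning strategies. We keep the two apart.

- **TGFG** (by values). Whenever G has a value, so does G×A, and for every t the two values are on the same side of t.
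- **SGFG** (by strategies). For every t and every G with a value, a player P who forces T_P in G also forces T_P in G×A.

Call Val *tame* if it is defined on finite sequences, or if on each S^ω with S finite it is continuous or takes finitely many values.

The term "non-trivial value function" is not defined in [BL]. It must mean more than non-constant: for Val(x) = x₀, every automaton is HD and DBP. We call Val

- *non-trivial* if there are sequences α, γ with the same length and the same first weight such that Val(α) < Val(γ);
- *non-trivially three-valued* if, in addition, some deterministic automaton has a constant value c with Val(α) < c < Val(γ).

On infinite words, c can be the value of any ultimately periodic sequence. All nine standard functions are non-trivially three-valued (Example A).

### The theorem

The numbering follows Figure 2 of [BL].

**Theorem.**

1. GFG ⇔ TGFG.

2. (a) THD ⇒ SGFG ⇒ GFG.

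   (b) If the threshold letter games of A are determined, then SGFG ⇒ THD. If Val is also tame, then GFG ⇒ THD.

   (c) These games are determined, and GFG, TGFG, SGFG and THD coincide, for every Val on finite words. The same holds on infinite words for Inf, Sup, LimInf, LimSup and every continuous Val, including DSum.

3. HD ⇒ THD and DBP ⇒ TDBP. Both are equivalences if Val has two values. Both are strict if Val is non-trivially three-valued.

4. (a) For nondeterministic automata, DBP ⇒ HD and TDBP ⇒ THD. Both are strict for each limit function, and for Büchi and co-Büchi automata.

   (b) For nondeterministic automata, HD ⇔ DBP for Sum, Avg, DSum, Inf and Sup on finite words, and for DSum and Inf on infinite words. It also holds for every present-focused, suffix-monotonic Val (defined in Section 4).

   (c) For alternating automata, each of DBP and TDBP is incomparable with each of HD, THD and GFG. In particular, DBP fails to imply GFG for every non-trivial Val.

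5. TDBP and HD are incomparable, already for each limit function. If Val has two values, they are related as DBP and HD are.

Read literally, [BL, Lemma 7] asserts TGFG ⇒ THD from determinacy alone. Section 6 gives a one-state counterexample, so the distinction in 2(b) is necessary.

### The immediate parts

Part 1 holds because two values are equal exactly when no threshold separates them.

A strategy or pruning that works for exact values works for every threshold. If Val has two values, then f takes only those values, and the conditions for their midpoint as threshold are the exact conditions. This gives the implications and equivalences in 3, and the last sentence of 5.

In a nondeterministic automaton every run satisfies Val(ρ) ≤ f(w), so Adam wins all his letter games. A pruning is a strategy for Eve in hers. This gives the implications in 4(a).

## 3. Games: proof of part 2

Fix a threshold and a player P. Write O for the opponent, T for T_P, and Γ for P's threshold letter game.

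**Lemma 1.**

(i) If P wins Γ and forces T in an arena G, then P forces T in G×A.

(ii) If O wins Γ, there is an arena G in which only O moves and every payoff lies in T, but O forces the complement of T in G×A.

*Proof.* (i) P uses the given strategy in G and the winning strategy of Γ in A. The first ensures f(w) ∈ T, and then the second ensures Val(ρ) ∈ T.

(ii) Let G be the tree of finite plays consistent with a winning strategy σ of O. Label the letter moves by their letters and all other moves by ε. Give every vertex to O. On finite words, cut each branch after the first round in which P's condition fails; the tree is then finite by König's lemma. Each branch carries a word w and a run ρ with

f(w) ∈ T and Val(ρ) ∉ T.  (1)

So every payoff of G lies in T. In G×A, player O takes the next letter edge, resolves the formula against P according to σ, and then copies the choices just made along the ε-edges of G. The run produced in A is therefore the run carried by the branch, and its value is outside T. ∎

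**Proof of 2(a).** Lemma 1(i) gives THD ⇒ SGFG. Now assume SGFG, and let G have value v. In G, Eve forces her side of every t < v, and Adam forces his side of every t > v. They do the same in G×A, so its value is v. ∎

For the remaining parts we need one observation: *if Val is continuous, so is f.* Let S be the set of weights of A, and let η > 0. Since S^ω is compact, there is an n such that sequences agreeing on their first n entries have values within η. If w and w′ agree on n letters, Eve can copy on w′ the first n rounds of any strategy for w, losing at most η. By symmetry, |f(w) − f(w′)| ≤ η.

**Proof of 2(b).** Suppose A is not THD. By determinacy, some Γ is won by O. The arena G of Lemma 1(ii) has a value, since only one player moves. It therefore refutes SGFG.

Now let Val be tame. Let X and Y be the sets of numbers f(w) and Val(ρ) carried by the branches of G. Each is finite or is a continuous image of the compact space of branches. So both are compact, and by (1) they lie on opposite sides of the threshold.

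If P is Eve, then G has value min X, while Adam keeps the payoff of G×A at most max Y < min X. If P is Adam, then G has value max X, while Eve keeps the payoff of G×A at least min Y > max X. In both cases A is not GFG. ∎

All the value functions in 2(c) are tame, so the next lemma completes part 2.

**Lemma 2.** For the value functions in 2(c), Γ is determined.

*Proof.* *Inf, Sup, LimInf and LimSup on infinite words.* Mark the transitions whose weights lie in T_Eve. The condition Val(ρ) ∈ T_Eve is then a safety, reachability, co-Büchi or Büchi condition, respectively. There are only finitely many payoffs, so f(w) lies on a player's side exactly when that player can force that side on w. Hence {w : f(w) ∈ T} or its complement is recognised by an alternating Büchi automaton. Thus Γ is an ω-regular game on a finite graph, and is determined.

*Finite words.* The winning set of O is open.

*Continuous Val.* One of T and its complement is open and the other is closed. So O's winning set, given by (1), is U ∩ C with U open and C closed. Call a finite play *good* if all its extensions lie in U and O can ensure C from it. If O can ensure reaching a good play, then O wins.

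Otherwise, by open determinacy, P can avoid good plays forever. Let P do so until a play is reached all of whose extensions lie in U. If this never happens, the outcome is outside U. If it happens, that play is not good, so by open determinacy P can ensure the complement of C from there. Either way P wins. ∎

## 4. Pruning: proof of 4(b)

At each state, we copy what a winning strategy does after the most demanding history that reaches the state.

For finite, possibly empty, weight sequences x and y, write x ≼ y if

Val(xα) ≥ Val(xβ) implies Val(yα) ≥ Val(yβ)

for all nonempty continuations α, β of equal length. Consider the following condition.

**(L)** Every nonempty set of finite sequences over a finite set of weights has a member x such that x ≼ y for every member y.

It holds in all the cases we need.

- For Sum, Avg and DSum, comparing continuations of equal length does not depend on the prefix, so any member will do.
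- The same is true if Val is *suffix monotonic*, which means that Val(xα) ≥ Val(xβ) ⇔ Val(α) ≥ Val(β).
- For Sup, take a member x with least Sup, counting the empty sequence as −∞. Then Sup(yα) = max(Sup(y), Sup(xα)), which is monotone in Sup(xα). Inf is dual.

**Lemma 3.** Let A be nondeterministic and HD, and let Val satisfy (L). Then A has a pruning D such that, for every word w, every finite prefix of D's run on w extends to a run of A on w with value f(w).

*Proof.* Let s be Eve's winning strategy. An *s-run* is a finite, possibly empty, run consistent with s. For each state q reached by an s-run, use (L) to choose a ≼-least s-run ρ_q ending in q. In state q on letter a, let D take the transition that s takes on a after ρ_q. Define D arbitrarily at the other states, which it never reaches.

Let ρ be a run ending in q. Call a path π from q on a word v *best after ρ* if it maximises Val(ρπ) among all paths from q on v. We have two facts.

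(i) After any s-run, following s gives a best path, because s is winning.

(ii) A path that is best after ρ_q is best after every s-run ending in q, by the choice of ρ_q.

We prove the following by induction on n: *for every such q and every word v of length at least n, some path from q on v is best after ρ_q and follows D for n steps.*

For n = 0 this is (i). For n+1, write v = av′, and let e be D's transition from q on a, with target q′. By (i), some best path after ρ_q has the form eπ′. If v′ is empty, we are done.

Otherwise, induction gives a path π from q′ on v′ that is best after ρ_{q′} and follows D for n steps. Since ρ_q e is an s-run ending in q′, fact (ii) gives

Val(ρ_q e π) ≥ Val(ρ_q e π′).

So eπ is best after ρ_q, and it follows D for n+1 steps.

Finally, take q = ι and apply (ii) to the empty run. ∎

In each case of 4(b), this D computes f.

- On finite words, take the whole run as the prefix.
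- For DSum on infinite words, D's run is a limit of runs of value f(w), and DSum is continuous.
- For Inf on infinite words, each weight of D's run occurs in a run of value f(w), so each is at least f(w).
- In [BL], a strategy is *cautious* if none of its moves forfeits a value that was still achievable on some continuation. Val is *present-focused* if cautious strategies always win the letter game. Lemma 3 shows that D is cautious, so for such Val it wins.

This proves 4(b). ∎

In the Inf and Sup cases of 4(b) we also get THD ⇔ TDBP. For a given threshold, apply 4(b) after replacing each weight by 1 if it lies in T_Eve and by 0 otherwise.

## 5. The separations

A Boolean combination of deterministic automata denotes the automaton that resolves the combination on the first letter, from a fresh initial state, and then follows the chosen component.

### Example A: nondeterministic and TDBP, but not HD

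Let α, γ and c witness that Val is non-trivially three-valued. Use the weights of α and γ as the alphabet. Let Z be a deterministic automaton with constant value c. Let C be the one-state automaton that outputs each letter as its weight. Then Z ∨ C computes max(c, Val(w)).

It is TDBP: prune to Z if c ∈ T_Eve, and to C otherwise. It is not HD, because Eve must choose on the common first letter of α and γ. Choosing Z loses on γ, and choosing C loses on α.

For the standard functions, let Z output only zeros, so that c = 0. Take

α = (e, −1, −1, …) and γ = (e, 1, 1, …),

cut to length two on finite words. Here e = −1 for Sup, e = 1 for Inf, and e = 0 otherwise.

### Example B: nondeterministic and HD, but not TDBP

Let Val be any limit function, and let the alphabet be {a,b}.

A deterministic *core* of four states remembers the last two letters. It outputs 1 if the current letter equals the letter two positions earlier, and 0 otherwise.

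There are also two *waiting states*, p_a (initial) and p_b, whose outgoing transitions have weight 0. From p_x, the letter x allows a move to either waiting state. The other letter leads to a fixed core state.

Limit functions ignore finite prefixes, so all runs on w that enter the core have the same value g(w) ≥ 0. Some run on w does enter the core, and a run that waits forever has value 0. Hence f = g.

*The automaton is HD.* Let z = (aabb)^ω, so that g(z) = 0. While waiting, Eve arranges to be in p_{z_n} just before position n is read. If w ≠ z, she enters the core and obtains g(w). If w = z, she obtains 0 = g(z).

*It is not TDBP.* A pruning is a map h: {a,b} → {a,b}, sending p_x on x to p_{h(x)}. It waits forever, with value 0, on the word

u = a h(a) h²(a) ….

Every self-map of a two-element set satisfies h³ = h. So u eventually has period two, and f(u) = 1. Every pruning therefore fails at the threshold 1/2.

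The weights are 0 and 1, so this is also a Büchi and a co-Büchi example.

### Example C: alternating and DBP, but not GFG

Let α and γ witness that Val is non-trivial, with common first weight e. A letter consists of two weights from these sequences and an index in {1,2}. A word thus has two tracks of weights.

Take three deterministic automata that all output e on the first letter. After that, C₁ copies track 1, C₂ copies track 2, and C copies the track named by the index of the second letter. On every word, C agrees with C₁ or with C₂. So

(C₁ ∨ C₂) ∧ C

is equivalent to its pruning C.

For i = 1, 2, let wᵢ begin with the letter (e,e,1), carry γ on track i and α on the other track, and have index i from the second letter on. Consider the arena in which Adam chooses between w₁ and w₂ after their common first letter. Its value is Val(γ).

In the product, Adam picks the conjunct C₁ ∨ C₂. When Eve picks Cᵢ, he continues with w₃₋ᵢ, and the payoff is Val(α) < Val(γ). So the automaton is not GFG.

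### Completing the proof

By the implications already proved, Example A is TDBP and THD but neither DBP nor HD. This gives the strictness in 3. Example B is HD, THD and GFG but neither DBP nor TDBP, which gives the strictness in 4(a). Example C is DBP and TDBP but none of GFG, THD and HD; with Example B this gives 4(c). Examples A and B together give 5. The theorem is proved. ∎

## 6. Why the two meanings of winning must be separated

Take one letter a, one state q, and δ(q,a) = (0,q) ∨ (1,q). On infinite sequences, let Val(x) = 1 − 2⁻ⁿ if xₙ is the first nonzero weight, and let Val(x) = 0 if there is none.

Eve can obtain values arbitrarily close to 1, but no run has value 1. So f(a^ω) = 1, and every arena G and every product G×A has value 1. The automaton is therefore GFG and TGFG. Its threshold letter games are determined, since only Eve ever has a choice. Yet at threshold 1 she loses every play of her letter game and of every product, so the automaton is neither THD nor SGFG. For strict thresholds, replace ∨ by ∧ and negate Val.

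Thus GFG ⇒ THD does not follow from determinacy alone, under either meaning of "good for threshold games". The compactness step in the proof of 2(b) supplies what is missing for every class named in that clause of [BL].
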